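\documentclass{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{(C\arabic{hypothesis})}

\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cov}[3]{\xrightarrow[#1]{\;#2,\ #3\;}}

\title[A short proof of the abundance of random horseshoes]{A short proof of the abundance of horseshoes for random dynamical systems on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

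\begin{abstract}
Lamb, Tenaglia and Turaev proved that, for a class of nonuniformly expanding random circle maps, almost surely every pair of disjoint intervals forms a random horseshoe. We give an elementary proof of their theorem, in which the return times are the occurrences of one suitable block of noise. It needs no hyperbolic times, distortion bounds or large deviations. It also shows that the hypotheses on the Lyapunov exponent and on recurrence to the singular set can be dropped, and that the expansion constant can be prescribed.
\end{abstract}

\maketitle

\section{Introduction and motivation}

A horseshoe is a concrete witness of chaos: it consists of two regions that orbits can visit in any prescribed order. For surface diffeomorphisms of positive entropy, Katok \cite{Katok} obtained horseshoes from the nonuniform hyperbolicity of typical orbits. In a random system the map changes at each step, and one cannot expect the two regions to return across each other with a fixed period.

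Lamb, Tenaglia and Turaev \cite{LTT} therefore let the return times depend on the noise, and ask only that they have positive density. Let $\theta\colon\Omega\to\Omega$ be a map, let $\{g_\omega\}_{\omega\in\Omega}$ be maps of $\Sone=\mathbb R/\mathbb Z$, and write $g^n_\omega:=g_{\theta^{n-1}\omega}\circ\dots\circ g_\omega$. An \emph{interval} is an arc of positive length. A lower bound on a derivative includes the assertion that the derivative exists.

\begin{definition}[{\cite[Definition 2.5]{LTT}}]\label{def:horseshoe}
Let $\omega\in\Omega$ and $\kappa>1$. Two disjoint intervals $I_0,I_1$ form an \emph{$(\omega,\kappa)$-horseshoe} if there are times $n_0<n_1<\cdots$ with $\limsup_{k\to\infty}n_k/k<\infty$, and subsets $J(k,\omega)_{i,j}\subset I_i$, such that for all $k\ge0$ and $i,j\in\{0,1\}$
\begin{equation}\label{eq:horseshoe}
g^{n_{k+1}-n_k}_{\theta^{n_k}\omega}\bigl(J(k,\omega)_{i,j}\bigr)=I_j,
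\qquad
\bigl|dg^{n_{k+1}-n_k}_{\theta^{n_k}\omega}\bigr|>\kappa\quad\text{on }J(k,\omega)_{i,j}.
\end{equation}
\end{definition}

Their main result \cite[Theorem 2.6]{LTT} concerns i.i.d.\ circle maps satisfying six hypotheses (H0)--(H5). It provides $\kappa>1$ and a full measure set of $\omega$ for which every pair of disjoint intervals is an $(\omega,\kappa)$-horseshoe, with measurable return times satisfying $n_k/k\to\EE[n_0]$ almost surely. The proof there develops random hyperbolic times, obtains their frequency from Pliss' lemma, converts annealed large deviation bounds into quenched ones, and then estimates the time an interval takes to cover the circle.

In this paper we obtain the whole conclusion (Theorem \ref{thm:main}) by a short direct argument. It uses only three consequences of (H0)--(H5):
\begin{enumerate}
\item the maps are piecewise smooth and collapse no interval to a point;
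\item each interval has a positive probability of being expanded over the circle;
\item each map has a uniformly expanding full branch.
\end{enumerate}
These are easy to check in examples, such as the following one.

\begin{theorem}\label{thm:sine}
Let $L\ge3$, $a\in\mathbb R$ and $\frac1{4L}\le\sigma\le\frac12$. Let $\omega_0,\omega_1,\dots$ be independent and uniform on $[-\sigma,\sigma]$, let $\theta$ be the shift, and let
\[
g_\omega(x):=L\sin\bigl(2\pi(x+\omega_0)\bigr)+a \pmod 1 .
\]
Then, for almost every $\omega$, every pair of disjoint intervals is an $(\omega,\kappa)$-horseshoe for every $\kappa>1$.
\end{theorem}

For this family, \cite[Theorem 1.2]{LTT} gives horseshoes when $L\ge9$ and $\sigma\ge\frac{11}{10}L^{-1/2}$. It also gives a positive Lyapunov exponent in that range, a separate statement that we do not address.

Other constructions of random horseshoes start from entropy or from the statistics of typical orbits. Huang and Lu \cite{HL} and Huang and Zhang \cite{HZ} derive symbolic dynamics, without uniform expansion, from positive entropy. In \cite{LTT2}, Lamb, Tenaglia and Turaev treat diffusive noise in any dimension without a full branch. They use large deviations and Young times, and find a horseshoe in every open subset of the support of the stationary measure. Tenaglia \cite{T} constructs horseshoes for the random standard map that shadow typical orbits. He points out that horseshoes of a fixed scale can be had more classically, from orbits that avoid the critical region. Our orbits are akin to the latter: outside certain blocks of time they stay in the expanding branches.

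We take three ideas from \cite{LTT}: the full branch keeps the circle covered once it has been covered, the density of the return times comes from the law of large numbers, and countably many intervals suffice. The difference lies in the choice of the return times. Our induction in Proposition \ref{prop:block} resembles the familiar construction of a synchronizing word for an automaton by concatenation \cite{Cerny}.

Section \ref{sec:statement} contains the hypotheses and statements. Sections \ref{sec:covers} and \ref{sec:horseshoe} contain the entire proof of the main theorem. The last two sections are complements. In Section \ref{sec:stopping} we show that under all of (H0)--(H5) the return times can be taken to be stopping times, and in Section \ref{sec:sine} we prove Theorem \ref{thm:sine}.

\section{Statement of the results}\label{sec:statement}

\subsection{Hypotheses and main result}

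Let $(X,\Sigma,\nu)$ be a probability space, let $\Omega:=X^{\mathbb N}$ carry the product measure $\PP$, and let $\theta$ be the shift. We write $\FF_n$ for the $\sigma$-algebra generated by $\omega_0,\dots,\omega_{n-1}$, and $B(x,r)$ for the open ball in $\Sone$.

\begin{hypothesis}\label{C1}
The map $g_\omega$ depends only on $\omega_0$, and $\omega\mapsto g_\omega(x)$ is measurable for each $x$. Almost surely, $g_\omega$ is continuous, is $\mathcal C^2$ outside a finite set $\mathcal S_\omega$, and is not constant on any interval.
\end{hypothesis}

\begin{hypothesis}\label{C2}
For every interval $U$ there are $K\in\mathbb N$ and $E\in\FF_K$ with $\PP(E)>0$ such that, for each $\omega\in E$, some $J\subset U$ and $i\le K$ satisfy $g^i_\omega(J)=\Sone$ and $|dg^i_\omega|\ge1$ on $J$.
\end{hypothesis}

\begin{hypothesis}\label{C3}
There is $\rho>1$ such that, almost surely, some interval $I_\omega$ satisfies $g_\omega(I_\omega)=\Sone$ and $|dg_\omega|\ge\rho$ on $I_\omega$.
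\end{hypothesis}

\begin{theorem}\label{thm:main}
Assume \ref{C1}--\ref{C3}. There is a set $\tilde\Omega$ of full measure such that, for every $\kappa>1$, every pair of disjoint intervals is an $(\omega,\kappa)$-horseshoe for all $\omega\in\tilde\Omega$. The return times are measurable, the variables $n_0,\ n_1-n_0,\ n_2-n_1,\dots$ are i.i.d.\ with finite mean, and
\[
\lim_{k\to\infty}\frac{n_k(\omega)}{k}=\EE[n_0]\qquad\text{for all }\omega\in\tilde\Omega.
\]
\end{theorem}

This contains \cite[Theorem 2.6]{LTT}, because the hypotheses of that theorem imply ours.
\begin{itemize}
\item (H0) includes all of \ref{C1} except the last clause. (H1) requires $\log|dg_\omega(x)|$ to be $\PP\otimes\mu$-integrable for a stationary measure $\mu$ equivalent to Lebesgue measure. By Fubini's theorem, almost every $g_\omega$ then has nonzero derivative almost everywhere, which gives the last clause.
\item (H4) requires that each sufficiently short interval have the property in \ref{C2} with positive probability, with expansion greater than some $\kappa_0>1$ and with bounds depending only on its length. The property involves only $\omega_0,\dots,\omega_{K-1}$ and passes to larger intervals, so \ref{C2} follows.
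\item (H5) is \ref{C3}.
\end{itemize}
The large deviation hypotheses (H2) and (H3) are not used.

\subsection{A sketch of the proof of Theorem \ref{thm:main}}

Call a block of $N$ consecutive noise values \emph{good} if it expands both $I_0$ and $I_1$ over the circle. We let the $n_k$ be the times at which good blocks \emph{begin}. Then both intervals cover the circle at time $n_k+N$, and by \ref{C3} they still cover it at time $n_{k+1}$, whatever the noise does in between. So it is enough that good blocks have positive probability for some $N$.

To produce them, first use \ref{C2} to expand $I_0$ over the circle. Meanwhile $I_1$ may have shrunk, but its image still contains an interval. Apply \ref{C2} to that interval with fresh noise. By \ref{C3}, the first covering is not lost, and a few more iterates make up for any contraction.

\subsection{A complement on stopping times}

The times just described look $N$ steps ahead, whereas those built in \cite{LTT} are stopping times. This property is not asserted in \cite[Theorem 2.6]{LTT}, but it too can be obtained without hyperbolic times.

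\begin{theorem}\label{thm:stopping}
Assume hypotheses \textup{(H0)--(H5)} of \cite{LTT}. Then the $n_k$ in Theorem \ref{thm:main} can be chosen to be stopping times for $(\FF_n)$, in such a way that \eqref{eq:horseshoe} also holds for $k=-1$ with $n_{-1}:=0$.
\end{theorem}

The parts of (H0)--(H5) needed for this, beyond \ref{C1}--\ref{C3}, are recalled in Section \ref{sec:stopping}.

\section{Expanding covers}\label{sec:covers}

Since $g_\omega$ depends only on $\omega_0$, we may delete a null set from $X$ and assume that the almost sure properties of $g_\omega$ hold for every $\omega$.

\subsection{Definition and key properties}

\begin{definition}
For $U,V\subset\Sone$, $n\ge0$ and $c>0$, we write
\[
U\cov{\omega}{n}{c}V
\]
if every point of $V$ equals $g^n_\omega(x)$ for some $x\in U$ with $|dg^n_\omega(x)|\ge c$.
\end{definition}

This relation is preserved if we enlarge $U$, shrink $V$ or decrease $c$.

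\begin{lemma}\label{lem:rules}
The following hold for every $\omega$.
\begin{itemize}
\item[(i)] If $U\cov{\omega}{n}{c}V$ and $V\cov{\theta^n\omega}{n'}{c'}W$, then $U\cov{\omega}{n+n'}{cc'}W$.
\item[(ii)] If $U\cov{\omega}{n}{c}\Sone$, then $U\cov{\omega}{n+l}{c\rho^l}\Sone$ for all $l\ge0$.
\item[(iii)] If $r<\frac12$ and $g^n_\omega$ is $\mathcal C^1$ with $|dg^n_\omega|\ge c$ on $B(x,r)$, then $B(x,r)\cov{\omega}{n}{c}B(g^n_\omega(x),cr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) is the chain rule, and (ii) follows from (i) and \ref{C3}. In (iii), a lift of $g^n_\omega$ is monotone on the ball and stretches each half of it to length at least $cr$.
\end{proof}

The next lemma says that an interval survives any finite stretch of noise.

\begin{lemma}\label{lem:survive}
Let $I$ be an interval and let $A\in\FF_n$ have positive probability. There are an interval $U$, a constant $c>0$ and an event $A'\subset A$ in $\FF_n$ of positive probability such that $I\cov{\omega}{n}{c}U$ for all $\omega\in A'$.
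\end{lemma}

\begin{proof}
By \ref{C1}, every interval has an open subinterval that $g_\omega$ maps $\mathcal C^2$-diffeomorphically onto an interval. By induction, the same is true of $g^n_\omega$. Hence $\Omega$ is the union of the countably many sets
\[
\bigl\{\omega:\text{ on $B(x,r)$, the derivative $dg^n_\omega$ is $q$-Lipschitz and } q^{-1}\le|dg^n_\omega|\le q\bigr\},
\]
where $q\ge1$ is an integer, $x$ and $r\in(0,\frac12)$ are rational, and $B(x,r)\subset I$. These sets belong to $\FF_n$. Indeed, \ref{C1} makes $\omega\mapsto g^n_\omega$ an $\FF_n$-measurable map into the separable space $\mathcal C^0(\Sone,\Sone)$, and the displayed condition is closed in that space by the Arzel\`a--Ascoli theorem.

One of these sets meets $A$ in an event $A_1$ of positive probability; fix the corresponding $x,r,q$. Cover the circle by finitely many intervals of length less than $r/q$. For one of them, $U$, the event $A':=A_1\cap\{g^n_\omega(x)\in U\}$ has positive probability. On $A'$ we have $U\subset B(g^n_\omega(x),r/q)$, so Lemma \ref{lem:rules}(iii) gives the claim with $c=1/q$.
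\end{proof}

\subsection{Positive probability of simultaneous covering}

\begin{proposition}\label{prop:block}
Given intervals $U_1,\dots,U_s$ and $c>0$, there are $N\ge1$ and $A\in\FF_N$ with $\PP(A)>0$ such that
\[
U_i\cov{\omega}{N}{c}\Sone\qquad\text{for all }\omega\in A\text{ and }1\le i\le s.
\]
\end{proposition}

\begin{proof}
It suffices to prove this for \emph{some} $c>0$, since by Lemma \ref{lem:rules}(ii) we can then reach any constant by increasing $N$. We use induction on $s$. For $s=0$, take $A=\Omega$ and $N=c=1$.

Suppose that $N,A,c$ work for $U_1,\dots,U_{s-1}$. Lemma \ref{lem:survive} gives an event $A'\subset A$ in $\FF_N$, an interval $U$ and $c'>0$. Hypothesis \ref{C2} for $U$, together with Lemma \ref{lem:rules}(ii), gives $K$ and $E\in\FF_K$. Both events have positive probability, and
\[
U_s\cov{\omega}{N}{c'}U\quad\text{for }\omega\in A',
\qquad\qquad
U\cov{\omega}{K}{1}\Sone\quad\text{for }\omega\in E.
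\]
By independence, the event $A'\cap\theta^{-N}E\in\FF_{N+K}$ has probability $\PP(A')\PP(E)>0$. On this event
\[
U_i\cov{\omega}{N+K}{\min\{c,c'\}}\Sone\qquad\text{for }1\le i\le s,
\]
by Lemma \ref{lem:rules}(i) for $i=s$ and by Lemma \ref{lem:rules}(ii) for $i<s$.
\end{proof}

\section{Random horseshoes}\label{sec:horseshoe}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an integer $m\ge2$ and let $\mathcal U_m$ be a partition of the circle into $m$ intervals of length $1/m$. Apply Proposition \ref{prop:block} to these intervals with $c=m$ to obtain $N$ and $A$, and put $p:=\PP(A)>0$. Let
\[
n_0(\omega)<n_1(\omega)<\cdots
\]
be the positive multiples $n$ of $N$ for which $\theta^n\omega\in A$. The events $\theta^{-jN}A$, $j\ge1$, are independent and have probability $p$. So the $n_k$ are measurable and almost surely finite, and $n_0,n_1-n_0,\dots$ are i.i.d., each being $N$ times a geometric variable of mean $1/p$. By the strong law of large numbers, $n_k/k\to N/p=\EE[n_0]$ on a set $\Omega_m$ of full measure. Since $\theta^{n_k}\omega\in A$ and $n_{k+1}-n_k\ge N$, Lemma \ref{lem:rules}(ii) gives
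\begin{equation}\label{eq:cover}
U\cov{\theta^{n_k}\omega}{n_{k+1}-n_k}{m}\Sone
\qquad\text{for all }U\in\mathcal U_m,\ k\ge0,\ \omega\in\Omega_m.
\end{equation}

Let $\tilde\Omega:=\bigcap_m\Omega_m$. Given $\kappa>1$ and disjoint intervals $I_0,I_1$, choose $m>\kappa$ so large that each of $I_0,I_1$ contains a member of $\mathcal U_m$, and use the times $n_k$ attached to this $m$. For $\omega\in\tilde\Omega$ and $k\ge0$, write $h:=g^{n_{k+1}-n_k}_{\theta^{n_k}\omega}$ and set
\[
J(k,\omega)_{i,j}:=\{x\in I_i:\ h(x)\in I_j,\ |dh(x)|\ge m\}.
\]
By \eqref{eq:cover}, $h$ maps this set onto $I_j$. As $m>\kappa$, this is \eqref{eq:horseshoe}.
\end{proof}

\section{Random horseshoes along stopping times}\label{sec:stopping}

This section proves Theorem \ref{thm:stopping} and is not needed elsewhere. The scheme of repeated attempts is that of \cite[Lemma 5.1]{LTT}, and the one-step distortion bound is standard in the theory of hyperbolic times \cite{ABV}. We need only a finite mean for the covering time, so we do not pursue the polynomial tail bound of that lemma.

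Let $D(\omega,x)$ be the distance from $x$ to $\mathcal S_\omega\cup\{dg_\omega=0\}$, taken to be $1$ if this set is empty. Put $D_\delta:=D$ where $D\le\delta$, and $D_\delta:=1$ elsewhere. Define\footnote{The minus sign in $Z_n$ is missing from the statement of (H3) in the arXiv version of \cite{LTT}, but is present where that hypothesis is used and verified.}
\[
S_n:=\sum_{j<n}\log\bigl|dg_{\theta^j\omega}(g^j_\omega(x))\bigr|,
\qquad
Z_n:=-\sum_{j<n}\log D_\delta\bigl(\theta^j\omega,g^j_\omega(x)\bigr).
\]
Hypothesis (H0) provides $M,Q>1$ and $\beta>0$ such that $|dg_\omega|\le M$ outside $\mathcal S_\omega$ and
\begin{equation}\label{eq:regular}
\Bigl|\log\frac{|dg_\omega(y)|}{|dg_\omega(x)|}\Bigr|\le Q\,\frac{\dist(x,y)}{D(\omega,x)^\beta}
\qquad\text{if }\dist(x,y)<\tfrac12D(\omega,x).
\end{equation}
Hypotheses (H2) and (H3) provide $\lambda,C>0$ and a function $H$, with $H(\delta)\to0$ as $\delta\to0$, such that for all small $\delta$ and Lebesgue almost every $x$
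\begin{equation}\label{eq:deviation}
\PP(S_n<\lambda n)+\PP\bigl(Z_n>H(\delta)n\bigr)\le Cn^{-4}\qquad\text{for all }n\ge1.
\end{equation}

\begin{lemma}\label{lem:growth}
There is $r_*>0$ with the following property. For every interval $U$ and every $N\ge1$, there are $x\in U$ and a stopping time $T\ge N$ of finite mean such that almost surely
\[
U\cov{\omega}{T}{1}B(g^T_\omega(x),r_*).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon:=\lambda/3$ and $b:=\max\{1,\beta\}$. Fix $\delta<1$ so small that \eqref{eq:deviation} holds and $bH(\delta)\le\varepsilon$, and let $r_*:=\min\{\delta/2,\varepsilon\delta^\beta/Q\}$. Put
\[
\gamma(\omega,x):=e^{-\varepsilon}|dg_\omega(x)|\,D_\delta(\omega,x)^b,
\]
with $\gamma:=0$ where $D=0$. If $D>0$, then in both cases $D>\delta$ and $D\le\delta$ we have $r_*D_\delta^b\le D/2$ and $Qr_*D_\delta^b\le\varepsilon D^\beta$. So \eqref{eq:regular} gives $|dg_\omega|\ge e^{-\varepsilon}|dg_\omega(x)|$ on $B(x,r_*D_\delta^b)$. Lemma \ref{lem:rules}(iii), applied to $B(x,rD_\delta^b)$, yields
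\begin{equation}\label{eq:step}
B(x,r)\cov{\omega}{1}{\gamma}B(g_\omega(x),\gamma r)
\qquad\text{if }0<r\le r_*\text{ and }\gamma=\gamma(\omega,x)>0.
\end{equation}

Choose an interior point $x$ of $U$ satisfying \eqref{eq:deviation}, and $0<r\le r_*M^{-N}$ with $B(x,r)\subset U$. Set
\[
\Gamma_n:=\prod_{j<n}\gamma\bigl(\theta^j\omega,g^j_\omega(x)\bigr)=e^{S_n-\varepsilon n-bZ_n},
\qquad
T:=\min\{n:\Gamma_nr\ge r_*\}.
\]
Then $T$ is a stopping time, and $T\ge N$ because $\Gamma_n\le M^n$. By \eqref{eq:deviation}, $\Gamma_n\ge e^{\varepsilon n}$ outside an event of probability at most $Cn^{-4}$. Hence $\PP(T>n)\le Cn^{-4}$ for large $n$, and $\EE[T]<\infty$. Finally, $0<\Gamma_jr<r_*$ for $j<T$, so we may compose \eqref{eq:step} along the first $T$ steps of the orbit. This gives the claim, since $\Gamma_T\ge r_*/r\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stopping}]
Take $m>1/r_*$, so that each ball of radius $r_*$ contains a member of $\mathcal U_m$. Let $N,A,p$ be as in Section \ref{sec:horseshoe}. For $U\in\mathcal U_m$, let $T_U\ge N$ be given by Lemma \ref{lem:growth}.

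Fix $V_0\in\mathcal U_m$ and $t_0:=0$. Recursively, let $t_{i+1}:=t_i+T_{V_i}(\theta^{t_i}\omega)$, and let $V_{i+1}$ be the first member of $\mathcal U_m$ contained in the ball that Lemma \ref{lem:growth} provides for $V_i$ and $\theta^{t_i}\omega$. The $t_i$ are stopping times and $V_i$ is $\FF_{t_i}$-measurable. Since the noise is i.i.d., $\theta^{t_i}\omega$ has law $\PP$ and is independent of $\FF_{t_i}$.

Let $\tau:=\min\{i:\theta^{t_i}\omega\in A\}$. Consecutive $t_i$ differ by at least $N$, so the event $\{\tau\ge i\}$ lies in $\FF_{t_i}$ and has probability $(1-p)^i$. Thus $t_{\tau+1}$ is a stopping time, and
\[
\EE[t_{\tau+1}]=\sum_{i\ge0}\EE\bigl[(t_{i+1}-t_i)1_{\{\tau\ge i\}}\bigr]\le\frac1p\max_{U\in\mathcal U_m}\EE[T_U]<\infty.
\]
By Lemma \ref{lem:rules}(i) and (ii), passing through $V_1,\dots,V_\tau$, we have $V_0\cov{\omega}{t_{\tau+1}}{m}\Sone$ almost surely.

Let $n_0$ be the maximum of $t_{\tau+1}$ over the $m$ choices of $V_0$, and let $n_{k+1}:=n_k+n_0\circ\theta^{n_k}$. These are stopping times, and $n_0,n_1-n_0,\dots$ are i.i.d.\ with finite mean. By Lemma \ref{lem:rules}(ii) and the law of large numbers, there is a full measure set $\Omega_m$ on which \eqref{eq:cover} holds for all $k\ge-1$ and $n_k/k\to\EE[n_0]$. The last paragraph of Section \ref{sec:horseshoe}, restricted to $m>1/r_*$, completes the proof.
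\end{proof}

\section{Proof of Theorem \ref{thm:sine}}\label{sec:sine}

We check the hypotheses of Theorem \ref{thm:main}, of which \ref{C1} is clear. Let $f(x):=L\sin(2\pi x)+a$ and $u(x):=\dist(x,\{\frac14,\frac34\})\le\frac14$. Then
\[
|df(x)|=2\pi L\sin(2\pi u(x))\ge8\pi L\,u(x).
\]
Put $r:=3/(4\pi L)$, so that $r<\min\{\sigma,\frac1{12}\}$. The set $G:=\{u\ge r\}$ consists of two arcs of length greater than $\frac13$, and $|df|\ge6$ on $G$. This gives \ref{C3}.

For \ref{C2}, consider an interval $[y-s,y+s]$ with $s\le\frac16$. The two gaps of $G$ have length $2r<2\sigma$, so $y+\omega_0\in G$ with positive probability. When this happens, one half of $[y-s,y+s]+\omega_0$ lies in $G$, and therefore
\[
[y-s,y+s]\cov{\omega}{1}{6}[y'-3s,y'+3s],\qquad y'=g_\omega(y)\pm3s,
\]
where the sign can be chosen measurably in $(y,\omega_0)$. Every interval $U$ contains an interval of this form with $s=\frac12 3^{-K}$ for some $K\ge1$. Apply the step $K$ times. Each application succeeds with positive conditional probability, so all of them succeed on an event $E\in\FF_K$ of positive probability. The last interval has length $1$, so $U\cov{\omega}{K}{6^K}\Sone$ on $E$. This proves \ref{C2}. \qed

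\end{document}
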